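\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,cite}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\sep}{\mathrm{sep}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent{\bf #1: }}{\hfill$\Box$\par\medskip}

\title{Horocycle flows for laminations with minimal affine action:\\ transitivity and the failure of Hedlund's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

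\begin{abstract}
We prove that the horocycle flow of a compact minimal lamination by hyperbolic surfaces is topologically transitive, and even weakly mixing, exactly when the action of the affine group is minimal. We then show that in this case the horocycle flow need not be minimal, which answers a question of Mart\'{\i}nez, Matsumoto and Verjovsky. The counterexamples include $C^0$ foliations of closed manifolds in every codimension at least three, as well as foliations with a holonomy invariant measure. The answer is affirmative for laminations of entropy less than $1/2$ and for smooth transversely conformal foliations.
\end{abstract}

\section{Introduction}

Hedlund \cite{Hedlund} proved in 1936 that every horocycle of a closed hyperbolic surface is dense in its unit tangent bundle. The horocycle flow is the action of a unipotent subgroup $U$ of $PSL(2,\R)$, and together with the geodesic flow it generates an action of the affine group $B$. One way to prove Hedlund's theorem is to check that $B$ acts minimally, and then to use the divergence of nearby horocycles to show that a minimal set for $U$ is invariant under $B$. The same divergence underlies Ratner's description of unipotent orbit closures in homogeneous spaces \cite{Ratner}.

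These groups also act on the unit tangent bundle of a compact lamination by hyperbolic surfaces. Mart\'{\i}nez, Matsumoto and Verjovsky \cite{MMV} showed that the $B$-action of a minimal lamination may fail to be minimal, and that it is minimal in the presence of a holonomy invariant measure. Their main theorem on the horocycle flow provides a dense orbit when the $B$-action is minimal and some leaf is not simply connected. They asked whether the minimality of the $B$-action always implies that of the horocycle flow.

Several affirmative answers have been found since. Alcalde Cuesta and Dal'Bo \cite{AD} treated homogeneous Lie foliations. With Mart\'{\i}nez and Verjovsky, they proved minimality when a leaf contains an essential loop without holonomy \cite{ADMV1}, and strict ergodicity for Riemannian foliations \cite{ADMV2}. In the latter paper they also observe that Moore's theorem yields a dense horocycle from a holonomy invariant measure. Matsumoto \cite{Matsumoto} answered the question for smooth foliations having a simple closed geodesic whose holonomy is weakly expanding on an open set, and deduced the case of codimension one.

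In this paper we first remove the hypothesis on the leaves from the theorem of \cite{MMV}: the minimality of the $B$-action is equivalent to the transitivity of the horocycle flow, and to its weak mixing (Theorem \ref{thm:transitive}). Our main result is that the answer to the question is negative. {\em Every} compact lamination with minimal $B$-action is the base of a laminated $\bS^3$-bundle whose $B$-action is minimal and whose horocycle flow is not (Theorem \ref{thm:counter}). Starting from a closed surface, this gives a counterexample on a closed $5$-manifold. Finally, we show that a counterexample must have entropy at least $1/2$ (Theorem \ref{thm:entropy}). As a consequence the answer is affirmative for all smooth transversely conformal foliations, a class which contains both the Riemannian foliations and those of codimension one.

Our examples have smooth leaves and continuous holonomy, as in the definition of \cite{MMV}. We do not settle the question for general transversely smooth foliations, which is the form it takes in \cite{Matsumoto}.

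\section{Laminations and actions of $PSL(2,\R)$}

\subsection{The action on the unit tangent bundle}

Let $G=PSL(2,\R)$, identified with the unit tangent bundle of the upper half plane $\H$, and let $K=PSO(2)$. We write
$$
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
v_r=\begin{pmatrix}1&0\\r&1\end{pmatrix},
$$
and $U=\{u_s\}$, $B=\{u_sa_t\}$, $B^-=\{v_ra_t\}$. Thus $a_tu_s=u_{e^ts}a_t$ and $a_tv_r=v_{e^{-t}r}a_t$. Let $|g|$ be the hyperbolic distance from $i$ to $g(i)$, and put $G_R=\{g:|g|\leq R\}$ and $B_R=B\cap G_R$. We also fix a left invariant Riemannian distance $\rho$ on $G$.

As in \cite{MMV}, a {\em compact lamination by hyperbolic surfaces} $(M,\cF)$ is a compact metrizable space with charts $D_\alpha\times S_\alpha$, where $D_\alpha\subset\H$ is a disk, whose changes of coordinates are
$$(z,y)\mapsto(g_{\alpha\beta}(y)z,h_{\alpha\beta}(y)),\qquad g_{\alpha\beta}(y)\in G.$$
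We choose the atlas so that intersections of plaques are connected. The lamination is {\em minimal} if every leaf is dense.

The unit tangent bundle $\hat M$ has charts $T^1D_\alpha\times S_\alpha\subset G\times S_\alpha$. Right translation in these charts defines a continuous action $(x,g)\mapsto xg$ of $G$, and $M=\hat M/K$. The {\em geodesic} and {\em horocycle flows} are the actions of $a_t$ and $u_s$. The stabilizer of a point is a discrete group, isomorphic to the fundamental group of the corresponding leaf. If $S=\{w\}\times S_\alpha$ is a transversal, the action map $S\times G\to\hat M$ is a local homeomorphism. Fix a distance $d$ on $\hat M$. By compactness, for every sufficiently small $\eta>0$,
\begin{equation}\label{eq:free}
\inf\{d(x,xg):\ x\in\hat M,\ \rho(\id,g)=\eta\}>0.
\end{equation}

Holonomy invariant measures correspond, by taking local products with Haar measure, to finite $G$-invariant measures on $\hat M$. To produce examples we will use the following result of \cite{MMV}: {\em if a compact minimal lamination by hyperbolic surfaces has a holonomy invariant measure, its $B$-action is minimal.}

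\subsection{Divergence of nearby horocycles}

Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\neq0$, and let $t\in\R$. We will use the classical shearing identity
\begin{equation}\label{eq:shear}
g\,u_{s'}=u_s\,a_t\,v_{ce^{t/2}},\qquad\mbox{where}\quad s=\frac{a-e^{t/2}}{c},\quad s'=\frac{e^{-t/2}-d}{c}.
\end{equation}
To verify it, note that $u_{-s}gu_{s'}$ has diagonal entries $e^{t/2}$, $e^{-t/2}$ and lower left entry $c$. Its determinant is one, so the remaining entry vanishes.

\subsection{Laminations defined by extensions of the action}

\begin{lemma}\label{lem:extension}
Let $N$ be a compact metrizable space and $\Phi$ a continuous right action of $G$ on $\hat M\times N$ which covers the action on $\hat M$. Then $M'=(\hat M\times N)/K$ is a locally trivial $N$-bundle over $M$. It carries a lamination by hyperbolic surfaces for which the projection is a local isometry on leaves, and whose unit tangent bundle is $\hat M\times N$ with the action $\Phi$.
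\end{lemma}

\begin{proof}
Given a chart $T^1D\times S$, fix $w\in T^1D$. The map
$$(g,y,n)\mapsto\Phi^{w^{-1}g}((w,y),n)$$
is a homeomorphism from $T^1D\times S\times N$ onto the part of $\hat M\times N$ above the chart. It turns right translation of the first coordinate into $\Phi$. The transition between two such maps covers a transition of $\hat M$ and commutes with small right translations, so its $N$-component does not depend on $g$. Dividing by $K$ gives the required charts $D\times(S\times N)$.
\end{proof}

\section{Dense orbits of the laminated horocycle flow}

Recall that a flow is {\em topologically weakly mixing} if its product with itself is topologically transitive.

\begin{theorem}\label{thm:transitive}
For a compact minimal lamination $(M,\cF)$ by hyperbolic surfaces, the following are equivalent:
\begin{itemize}
\item[(i)] the $B$-action on $\hat M$ is minimal;
\item[(ii)] the horocycle flow is topologically weakly mixing;
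\item[(iii)] the horocycle flow has a dense orbit.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). We claim that, given nonempty open sets $V,W$ and $\ell\in\R$, there is a time $s$ such that both $Vu_s$ and $Vu_{s+\ell}$ meet $W$.

Take $x\in V$ and $s_n\to+\infty$ such that $xu_{s_n}$ converges to a point $y$. By (i) there are $t\neq0$ and $r$ with $ya_tu_r\in W$. Put
$$c_n=(1-e^{t/2})/s_n,\qquad x_n=xv_{c_n},\qquad T_n=s_ne^{-t/2}+r.$$
Then $x_n\to x$, and (\ref{eq:shear}) gives
$$x_nu_{T_n}=xu_{s_n}a_tv_{c_ne^{t/2}}u_r\longrightarrow ya_tu_r.$$
The numbers $\tau_n=\log(T_n/(T_n+\ell))$ tend to zero. Hence $x_na_{\tau_n}\to x$, and
$$x_na_{\tau_n}u_{T_n+\ell}=x_nu_{T_n}a_{\tau_n}\longrightarrow ya_tu_r.$$
This proves the claim, with $s=T_n$ for large $n$.

Now let $V_1,V_2,W_1,W_2$ be nonempty open sets. By the claim we can choose $p,q$ so that $V=V_1\cap V_2u_{-p}$ and $W=W_1\cap W_2u_{-q}$ are nonempty. Applying it again with $\ell=p-q$, we find $s$ such that $V_1u_s$ meets $W_1$ and $V_2u_s$ meets $W_2$. Thus (ii) holds, and (iii) follows from (ii) by Baire's theorem.

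Finally, suppose that $xU$ is dense and that $\cM\neq\hat M$ is a nonempty closed $B$-invariant set. Since $G=BK$, the compact set $\cM K$ is $G$-invariant, so it equals $\hat M$. As $x\notin\cM$, we have $x=mg$ with $m\in\cM$ and $g\notin B$. If $(c,d)$ is the second row of $g$, then $c\neq 0$ and $gu_s\in Bv_{c/(cs+d)}$ for large $|s|$. Therefore $xu_s$ approaches $\cM$ as $|s|\to\infty$, and the open set $\hat M\setminus\cM$ is contained in $xU$. In particular $xa_t\in xU$ for all small $t$. This is impossible because the stabilizer of $x$ is countable.
\end{proof}

A proper minimal set must consequently be very thin along the leaves. The first part of the next statement is known, see \cite{MMV} and \cite[Proposition 1]{ADMV1}.

\begin{proposition}\label{prop:thin}
Suppose that the $B$-action is minimal and that $Y\neq\hat M$ is a minimal set of the horocycle flow. Then:
\begin{itemize}
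\item[(a)] $Ya_t\cap Y=\emptyset$ for all $t\neq0$;
\item[(b)] $Yg\cap Y=\emptyset$ for all $g\notin U$ sufficiently close to the identity.
\end{itemize}
\end{proposition}

\begin{proof}
Each $Ya_t$ is a minimal set, so if (a) fails then $Ya_T=Y$ for some $T>0$. The union of the $Ya_t$ for $0\leq t\leq T$ is then closed and $B$-invariant, hence equal to $\hat M$. By Theorem \ref{thm:transitive} one of these sets contains a dense orbit, which is absurd.

If (b) fails, there are $y_n\in Y$ and $g_n\to\id$, $g_n\notin U$, with $y_ng_n\in Y$. By (a), the lower left entry $c_n$ of $g_n$ is nonzero. Identity (\ref{eq:shear}) with $t=1$ shows that $Y$ meets $Ya_1v_{c_ne^{1/2}}$. Letting $n\to\infty$ contradicts (a).
\end{proof}

\section{Proper minimal sets for the laminated horocycle flow}

We now show that such thin minimal sets exist.

\begin{theorem}\label{thm:counter}
Let $(M,\cF)$ be a compact lamination by hyperbolic surfaces whose $B$-action is minimal. There exist a compact minimal lamination $(M',\cF')$ by hyperbolic surfaces and a locally trivial $\bS^3$-bundle $M'\to M$, which is a local isometry on leaves, such that:
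\begin{itemize}
\item[(i)] the $B$-action on $\hat M'$ is minimal;
\item[(ii)] the bundle $\hat M'\to\hat M$ has a continuous section which commutes with the horocycle flows.
\end{itemize}
In particular, the horocycle flow on $\hat M'$ is not minimal. If $\cF$ has a holonomy invariant measure and all its leaves are simply connected, then $\cF'$ can be chosen to have a holonomy invariant measure.
\end{theorem}

The proof uses approximation by conjugation \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH} and of Glasner and Weiss \cite{GW}. Suzuki \cite{Suzuki} has adapted this method to amenable actions of nonamenable groups. We start from a product action which already satisfies (ii), and conjugate it by homeomorphisms which fix the section. They are obtained by pushing along arcs whose $G$-translates are equicontinuous, and no amenability is needed.

\subsection{Two actions on the three-sphere}

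Suppose that $G$ acts on the left on compact metrizable spaces $\Sigma$, $P_0$, $P_1$, and that $p_i:\Sigma\to P_i$ are continuous equivariant surjections. Let $N$ be the double mapping cylinder, obtained from $\Sigma\times[0,1]$ by collapsing $\Sigma\times\{i\}$ onto $P_i$ through $p_i$, for $i=0,1$. The group acts on $N$ by $g(\sigma,r)=(g\sigma,r)$.

We call the image $I(\sigma)$ of $\{\sigma\}\times[0,1]$ a {\em vertical segment}. A {\em zigzag} is an injective path $\alpha:[0,1]\to N$ made of finitely many subarcs of vertical segments. The action preserves the height $r$, and $\Sigma\times[0,1]\to N$ is uniformly continuous. Hence for every zigzag $\alpha$,
\begin{equation}\label{eq:equi}
\mbox{the family of paths }\{g\alpha:\ g\in G\}\mbox{ is equicontinuous.}
\end{equation}

We will use two instances of this construction. In both of them $\Sigma$ contains the open annulus $G/U$, which is the space of horocycles of $\H$.

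\begin{example}\label{ex:torus}
\end{example}
Let $P_0$ and $P_1$ be copies of $\partial\H=G/B$. Cut the torus $\partial\H\times\partial\H$ along its diagonal. The result is a closed annulus with a $G$-action, whose interior $Q$ consists of the pairs of distinct points. On this annulus, let $p_0$ and $p_1$ be the two projections. A second closed annulus is obtained by adding two ends to each fiber of the $\R$-bundle $G/U\to G/B$. On it, let $p_0=p_1$ be the bundle projection. All four boundary circles are equivariantly identified with $\partial\H$, and we glue the two annuli along them to form a torus $\Sigma$.

Identifying $\partial\H$ with $\R/\Z$, we can write $\Sigma=\R/\Z\times\R/2\Z$ with
$$p_0(\xi,\lambda)=\xi,\qquad p_1(\xi,\lambda)=\xi+\min(\lambda,1)\qquad(0\leq\lambda\leq2).$$
Each map $(p_i,\lambda)$ is a homeomorphism of $\Sigma$. Thus each half of $N$ is the product of $P_i$ with a disk, and the vertical segments run along radii of the meridian disks. Since $p_1$ has degree one on a fiber of $p_0$, the two solid tori form a three-sphere.

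Let $\sigma_1,\sigma_2$ be the points above $\infty$ on the two gluing circles. They are fixed by $B$. Every $U$-orbit in $\Sigma$ accumulates on $\{p_0=p_1=\infty\}$, which is the closure of the line $B/U$, and $a_t$ translates this line towards its ends $\sigma_1,\sigma_2$. So every $B$-orbit closure in $\Sigma$ contains $\sigma_1$ or $\sigma_2$.

\begin{example}\label{ex:sphere}
\end{example}
Let $\Sigma$ be the two-sphere obtained by adding to $G/U$ its two ends $\sigma_1,\sigma_2$, and let $P_0,P_1$ be points. Then $N$ is the suspension of $\Sigma$, again a three-sphere. As before, every $B$-orbit closure in $\Sigma$ contains one of the fixed points $\sigma_1,\sigma_2$.

\bigbreak

In both examples we put
$$n_0=(U,1/2)\in N,\qquad\Omega=Gn_0=G/U\times\{1/2\}.$$
The point $n_0$ is fixed by $U$. The circle $I(\sigma_1)\cup I(\sigma_2)$ consists of fixed points of $B$, and it meets every $B$-orbit closure in $N$.

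Zigzags are locally flat. Indeed, a zigzag can only turn at a point of $P_0\cup P_1$, where it follows two distinct radii of a meridian disk or of a ball. It follows that for every zigzag $\alpha$ there is an open embedding
\begin{equation}\label{eq:flat}
\iota:\R^3\to N\quad\mbox{with}\quad\iota(s,0,0)=\alpha(s)\ \mbox{ for }0\leq s\leq1.
\end{equation}
To see this, shorten $\alpha$ by finitely many homeomorphisms of $N$, each supported in a flattening chart, until it lies in the flattening chart at $\alpha(1)$. Then pull that chart back and reparametrize its first coordinate.

\subsection{Conjugates of the product action}

From now on the $B$-action on $\hat M$ is minimal. We take $N$ from Example \ref{ex:torus}; if all leaves of $\cF$ are simply connected, we also allow Example \ref{ex:sphere}. On $X=\hat M\times N$ consider the right action
$$\Phi_0^g(x,n)=(x,n)\cdot g=(xg,g^{-1}n).$$
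The set $Y=\hat M\times\{n_0\}$ is $U$-invariant.

\begin{lemma}\label{lem:arcs}
For every nonempty open set $O\subset X$ there are points $x_1,x_2\in\hat M$ and zigzags $\alpha_1,\alpha_2$ such that:
\begin{itemize}
\item[(a)] $\alpha_j$ contains $I(\sigma_j)$ and is disjoint from $\Omega$;
\item[(b)] $(x_j,\alpha_j(1))\in O$;
\item[(c)] the map $(j,s,g)\mapsto(x_j,\alpha_j(s))\cdot g$ is injective on $\{1,2\}\times[0,1]\times G$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $O$ contains a product $O_1\times(O_2\times\{r\})$, where $O_1\subset\hat M$ and $O_2\subset\Sigma$ are nonempty open sets and $r\notin\{0,1/2,1\}$. We assume $r<1/2$. In the other case one exchanges the roles of $P_0$ and $P_1$.

In Example \ref{ex:sphere} the action on $\hat M$ is free. There is more than one orbit, since $\hat M$ is compact, and every orbit is dense. Choose $x_1,x_2\in O_1$ in different orbits, and $\theta\in O_2\cap G/U$. Let $\alpha_j$ descend $I(\sigma_j)$ from $P_1$ to $P_0$ and then ascend $I(\theta)$ up to height $r$. The three properties are immediate.

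In Example \ref{ex:torus}, fix $x\in O_1$ and let $\Gamma$ be its stabilizer. Call finitely many points of $\partial\H$ {\em independent} if they have trivial stabilizers in $\Gamma$ and lie in different $\Gamma$-orbits. Since $\Gamma$ is countable, all but countably many points can be added to a given independent family. The map $p_0$ is open, so there are $\theta_1,\theta_2\in O_2$ for which the points $\zeta_j=p_0(\theta_j)$ are independent. Next choose $g_1,g_2$ close to the identity so that, with $\xi_j=g_j\infty$,
$$(x,(\theta_j,r))\cdot g_j\in O,\qquad\xi_j\neq p_1(\theta_j),$$
and $\zeta_1,\zeta_2,\xi_1,\xi_2$ are independent.

Let $\beta_j$ ascend $I(g_j\sigma_j)$ from $\xi_j\in P_0$ to $\xi_j\in P_1$, descend the vertical segment of $(\zeta_j,\xi_j)\in Q$ to $\zeta_j\in P_0$, and ascend $I(\theta_j)$ up to height $r$. This is a zigzag. It misses $\Omega$, because its first two pieces do not lie over $G/U$ and its third stays below height $1/2$.

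Define $\pi:N\to\partial\H$ to be the identity on $P_1$, and $p_0(\sigma)$ on the rest of each $I(\sigma)$. This map is equivariant, although discontinuous, and it sends $\beta_j$ to $\{\xi_j,\zeta_j\}$. Suppose that $(x,\beta_j(s))\cdot g=(x,\beta_k(s'))\cdot g'$. Then $\gamma=g'g^{-1}$ belongs to $\Gamma$, and $\gamma\beta_j(s)=\beta_k(s')$. Applying $\pi$ and using independence, we get $j=k$ and $\gamma=\id$, whence $s=s'$. We can therefore take $x_j=xg_j$ and $\alpha_j=g_j^{-1}\beta_j$.
\end{proof}

Let $\cH$ be the group of homeomorphisms of $X$ which preserve each fiber $\{x\}\times N$ and fix $Y$ pointwise. The space of continuous maps $X\times G\to X$, with the compact-open topology, is completely metrizable. Let $\cA$ be the closure in this space of
$$\{H\Phi_0H^{-1}:\ H\in\cH\}.$$
Every element of $\cA$ is a right action of $G$ which covers the action on $\hat M$ and agrees with $\Phi_0$ on $Y\times U$, since these conditions are closed. For a nonempty open set $O\subset X$, let $\cA_O$ be the set of actions in $\cA$ all of whose $B$-orbits meet $O$.

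\begin{lemma}\label{lem:push}
The action $\Phi_0$ belongs to the closure of $\cA_O$.
\end{lemma}

\begin{proof}
Take $x_j$ and $\alpha_j$ from Lemma \ref{lem:arcs}, embeddings $\iota_j$ as in (\ref{eq:flat}), and transversals $S_j$ through $x_j$. By (\ref{eq:equi}), the paths $g\alpha_j$ have a common nondecreasing modulus of continuity $\omega$. Let $S$ be the disjoint union of $S_1$ and $S_2$. The map
$$\Theta:S\times\R^3\times G\to X,\qquad\Theta(y,p,g)=(y,\iota_j(p))\cdot g\quad(y\in S_j),$$
is a local homeomorphism.

Fix $R>1$. Write $J=[0,1]\times\{(0,0)\}$, and let $J_\delta$ be its closed $\delta$-neighborhood. By (c), $\Theta$ is injective on the compact set $\{x_1,x_2\}\times J\times G_{R+2}$. It is therefore an open embedding on a neighborhood of $S'\times J_\delta\times G_{R+2}$, for some compact neighborhood $S'$ of $\{x_1,x_2\}$ in $S$ and some $\delta>0$. Using (a), (b) and the compactness of $G_{R+2}$, we decrease $\delta$ until
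\begin{equation}\label{eq:avoid}
\iota_j(J_\delta)\cap G_{R+2}\,n_0=\emptyset,\qquad
(x_j,\iota_j(s,0,0))\in O\ \mbox{ for }1\leq s\leq1+\delta,
\end{equation}
and
\begin{equation}\label{eq:narrow}
d_N\big(g^{-1}\iota_j(p),\,g^{-1}\alpha_j(\bar p)\big)\leq1/R\quad\mbox{for }p\in J_\delta,\ g\in G_{R+2}.
\end{equation}
Here $d_N$ is a distance on $N$, and $(\bar p,0,0)$ is the point of $J$ nearest to $p$.

Let $f_t$ be the flow on $\R^3$ of a smooth vector field $b\,\partial/\partial s$, where $s$ is the first coordinate, $0\leq b\leq1$, $b=1$ on $J$, and $b$ is supported in the interior of $J_\delta$. Choose a continuous function $\kappa:S\to[0,1]$, supported in the interior of $S'$, with $\kappa(x_1)=\kappa(x_2)=1$. Put $\chi(g)=\max(0,1-|g|/R)$. Define
$$H\big(\Theta(y,p,g)\big)=\Theta\big(y,f_{\kappa(y)\chi(g)}(p),g\big)\quad\mbox{for }(y,p,g)\in S'\times J_\delta\times G_{R+2},$$
and let $H$ be the identity elsewhere. We have transported a compactly supported homeomorphism by an open embedding, so $H$ is a homeomorphism of $X$. It preserves the fibers, and it fixes $Y$ by (\ref{eq:avoid}). Thus $H\in\cH$.

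We first check that $H\Phi_0H^{-1}\in\cA_O$. The map $f_1$ sends $J$ into $[1,1+\delta]\times\{(0,0)\}$, so $H^{-1}(O)$ contains both arcs $\{x_j\}\times\alpha_j$. Let $Z$ be the closure of a $B$-orbit of $\Phi_0$. Its projection to $N$ is compact and $B$-invariant, so it contains a point $c$ of some $I(\sigma_j)$. Since $c$ is fixed by $B$ and $B$ acts minimally on $\hat M$, we have $\hat M\times\{c\}\subset Z$. Hence $Z$ contains $(x_j,c)$, and the orbit meets the open set $H^{-1}(O)$.

It remains to see that $H\Phi_0H^{-1}\to\Phi_0$ as $R\to\infty$. Let $z\in X$ and $k\in G_1$. If $z\notin\Theta(S'\times J_\delta\times G_{R+1})$, then $H$ fixes both $z$ and $z\cdot k$. Otherwise write $z=\Theta(y,p,g)$ with $(y,p,g)$ in this set and $y\in S_j$. Then
$$H(z\cdot k)=\big(ygk,(gk)^{-1}\iota_j(p')\big),\qquad H(z)\cdot k=\big(ygk,(gk)^{-1}\iota_j(p'')\big),$$
where $p'=f_{\kappa(y)\chi(gk)}(p)$ and $p''=f_{\kappa(y)\chi(g)}(p)$. As $|\chi(gk)-\chi(g)|\leq1/R$, these two points of $J_\delta$ are at most $1/R$ apart, and so are their projections to $J$. By (\ref{eq:narrow}), the points $H(z\cdot k)$ and $H(z)\cdot k$ lie in the same fiber at distance at most
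$$\omega(1/R)+2/R.$$
The function $\omega$ does not depend on $R$. So we have uniform convergence on $X\times G_1$, and hence on each $X\times G_m$, because $G_m=(G_1)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
If $\Phi\in\cA_O$, then $X$ is covered by finitely many compact sets, each of which is sent into $O$ by some $\Phi^b$ with $b\in B$. Hence $\cA_O$ is open in $\cA$. For $H\in\cH$, conjugation by $H$ is a homeomorphism of $\cA$ which takes $\cA_{H^{-1}(O)}$ to $\cA_O$. By Lemma \ref{lem:push}, the closure of $\cA_O$ thus contains every $H\Phi_0H^{-1}$, so $\cA_O$ is dense.

By Baire's theorem there is an action $\Phi$ which belongs to $\cA_O$ for all $O$ in a countable base of $X$. Its restriction to $B$ is minimal. Lemma \ref{lem:extension} turns $\Phi$ into the required lamination, and $x\mapsto(x,n_0)$ is the section in (ii).

For the last assertion we use Example \ref{ex:sphere}. A $G$-invariant probability measure on $\hat M$ gives a $\Phi_0$-invariant one on $\hat M\times P_0$. Every conjugate of $\Phi_0$ then preserves a probability measure. Passing to a weak limit, so does $\Phi$.
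\end{proof}

\begin{corollary}\label{cor:manifolds}
For every $q\geq3$ there is a closed topological manifold with a minimal $C^0$ foliation by hyperbolic surfaces, of codimension $q$, whose $B$-action is minimal and whose horocycle flow has uncountably many minimal sets. In codimension $6$ there is such a foliation with a holonomy invariant measure.
\end{corollary}

\begin{proof}
Take a closed oriented hyperbolic surface and suspend a homomorphism with dense image from its fundamental group to the torus of dimension $q-3$. This foliation is minimal and has a holonomy invariant measure, so its $B$-action is minimal. Apply Theorem \ref{thm:counter} and Proposition \ref{prop:thin}(a). For the second statement, use instead a dense embedding of a surface group in $SO(3)$, which exists by \cite{BGSS}, acting on $SO(3)$ by translations. The leaves of its suspension are simply connected.
\end{proof}

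When $q=3$, the manifold is a flat $\bS^3$-bundle over an arbitrary closed oriented hyperbolic surface, and one of the minimal sets is a copy of the horocycle flow of that surface.

\section{Entropy and Hedlund's theorem}

In this section we show that the leaves of any counterexample must separate at a definite exponential rate. We measure this with a variant of the geometric entropy of Ghys, Langevin and Walczak \cite{GLW}.

For $x\in\hat M$, the map $b\mapsto xb$ on $B_R$ parametrizes a disk of radius $R$ in the universal cover of a leaf. We say that $x'$ {\em $(R,\varepsilon)$-shadows} $x$ if there is a continuous map $\varphi:B_R\to G$ such that
$$\varphi(\id)=\id\qquad\mbox{and}\qquad d(xb,x'\varphi(b))\leq\varepsilon\ \mbox{ for all }b\in B_R.$$
Let $\sep(R,\varepsilon)$ be the largest cardinality of a subset of $\hat M$ in which no point $(R,\varepsilon)$-shadows another, and put
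$$\ent(\cF)=\lim_{\varepsilon\to0}\ \limsup_{R\to\infty}\frac1R\log\sep(R,\varepsilon).$$

\begin{theorem}\label{thm:entropy}
Let $(M,\cF)$ be a compact lamination by hyperbolic surfaces whose $B$-action is minimal. If $\ent(\cF)<1/2$, then the horocycle flow is minimal.
\end{theorem}

The argument is analogous to the theorem of Morse and Hedlund \cite{MH} that sequences of low complexity are periodic. Low entropy makes a long horocycle in a proper minimal set almost periodic, and this would create a cusp in its leaf.

\begin{proof}
Suppose that $Y\neq\hat M$ is a minimal set. For each integer $m\geq1$ there is an integer $n\geq m$ with $\sep(2n+1,1/m)<L/m$, where $L=e^n$. Consider the points at the integer times of $[0,L/m]$ on a horocycle orbit in $Y$. Among them we find $y$ and $y'=yu_\ell$, with $1\leq|\ell|\leq L/m$, such that $y'$ $(2n+1,1/m)$-shadows $y$. The corresponding map $\varphi$ is defined on
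$$E=\{u_sa_t:\ |s|\leq L,\ 0\leq t\leq n\}\subset B_{2n+1}.$$
We write $o(1)$ for numbers tending to zero, or elements of $G$ tending to the identity, as $m\to\infty$, uniformly in all other variables.

\smallskip
\noindent{\em Step 1.} Let $k_r$ stand for one of $u_r$, $u_{-r}$, $a_{-r}$. If $r_0\leq1$ and $bk_r\in E$ for $0\leq r\leq r_0$, then for these $r$ we have
\begin{equation}\label{eq:local}
\varphi(bk_r)=\varphi(b)\,k_r\,o(1).
\end{equation}
Indeed, the points $y'\varphi(b)k_r$ and $y'\varphi(bk_r)$ are both at distance $o(1)$ from $ybk_r$. They differ by the element $(\varphi(b)k_r)^{-1}\varphi(bk_r)$, which is continuous in $r$ and trivial for $r=0$. Given a small $\eta>0$, (\ref{eq:free}) prevents it from reaching distance $\eta$ from the identity when $m$ is large.

\smallskip
\noindent{\em Step 2.} For $j\in\{-1,0,1\}$ we have, in $\C$,
\begin{equation}\label{eq:three}
\big(a_{-n}\varphi(u_{jL})\big)(i)\longrightarrow j.
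\end{equation}
To see this, fix a small $\eta>0$. By Proposition \ref{prop:thin}(b), the union of the sets $Yk$ with $\rho(\id,k)=\rho(U,k)=\eta$ is a compact set disjoint from $Y$. It contains $y'\varphi(u_s)$ whenever $\rho(U,\varphi(u_s))=\eta$. But $y'\varphi(u_s)$ is within $1/m$ of $yu_s\in Y$. By continuity in $s$, it follows that $\rho(U,\varphi(u_s))<\eta$ for $|s|\leq L$ and large $m$.

We may thus write $\varphi(u_s)=u_{\psi(s)}\,o(1)$, with $\psi(0)=0$. By (\ref{eq:local}), $\psi(s+r)=\psi(s)+r+o(1)$ for $|r|\leq1$. Summing gives $\psi(jL)=(j+o(1))L$, which implies (\ref{eq:three}).

\smallskip
\noindent{\em Step 3.} We claim that $a_{-n}\varphi(a_n)\to\id$. Since $u_{jL}=a_nu_j(a_{-1})^n$, repeated use of (\ref{eq:local}) gives
$$\varphi(u_{jL})=\varphi(a_n)\,g_0g_1\cdots g_n,\qquad g_0=u_j\,o(1),\quad g_l=a_{-1}\,o(1)\ \ (1\leq l\leq n).$$
For $l\geq1$ we have $g_l(z)=z/e+o(1)$ on the closed unit disk of $\C$. The errors add up as a geometric series, so $g_1\cdots g_n(i)\to0$, and $g_0g_1\cdots g_n(i)\to j$. In view of (\ref{eq:three}), the M\"obius transformations $a_{-n}\varphi(a_n)$ send three sequences converging to $-1,0,1$ to sequences with the same limits. The claim follows.

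\smallskip
Finally, consider the path $\gamma(t)=a_{-t}u_\ell\varphi(a_t)$ for $0\leq t\leq n$. It starts at $u_\ell$, which stays away from the identity, and ends at $u_{\ell/L}\,a_{-n}\varphi(a_n)=o(1)$. For a fixed small $\eta$ and all large $m$, there is therefore a $t$ with $\rho(\id,\gamma(t))=\eta$. However, $ya_t\gamma(t)=y'\varphi(a_t)$ is within $1/m$ of $ya_t$. This contradicts (\ref{eq:free}).
\end{proof}

We will combine this theorem with a criterion of Matsumoto \cite[Theorem 1.3]{Matsumoto}. He states it for simple closed geodesics, so we recall the argument in the form we need.

\begin{lemma}[Matsumoto]\label{lem:matsumoto}
If the $B$-action is minimal and the holonomy along some closed geodesic is a contraction, then the horocycle flow is minimal.
\end{lemma}

\begin{proof}
Orient the geodesic so that the holonomy contracts in backward time. We have a point $x=xa_T$, with $T>0$, and a contraction $f$ of a small compact transversal neighborhood $S$ of $x$. It has the form $f(p)=p\,g(p)$, with $g$ continuous and $g(x)=a_{-T}$. The maps $g(p)$ are uniform contractions of $[-1,1]$ into itself, so
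$$\xi(p)=\lim_{k\to\infty}g(p)g(fp)\cdots g(f^kp)(0)$$
is continuous and satisfies $g(p)\xi(fp)=\xi(p)$. Replacing each $p$ by $pu_{\xi(p)}$, we may assume that $g(p)\in B^-$.

Write $g(f^kp)^{-1}=v_{\epsilon_k}a_{T_k}$, so that $\epsilon_k\to0$ and $T_k\to T$ uniformly in $p$. Then $p=f^k(p)v_{r_k}a_{t_k}$, where $t_{k+1}=t_k+T_k$ and $r_{k+1}=\epsilon_k+e^{-T_k}r_k$. In particular $r_k\to0$. Let $W$ be the product of $S$ with a compact neighborhood of the identity in $B^-$. It follows that $Wa_{-t}$ approaches the periodic orbit of $x$ uniformly as $t\to+\infty$. Moreover $WU$ has nonempty interior.

Let $Y$ be a minimal set of the horocycle flow. The set $\bigcap_{m}\overline{\bigcup_{t\geq m}Ya_t}$ is nonempty, closed and $B$-invariant, so it is $\hat M$. Hence $Ya_t$ meets $WU$, and therefore $W$, for arbitrarily large $t$. Thus $Y$ meets the periodic orbit, and $Ya_T\cap Y\neq\emptyset$. Proposition \ref{prop:thin}(a) gives $Y=\hat M$.
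\end{proof}

Now let $\cF$ be a smooth foliation of codimension $q$ of a closed manifold, with a continuous leafwise hyperbolic metric. Denote by $h_c$ the holonomy along a leafwise path $c$, and put
$$\Lambda=\lim_{R\to\infty}\frac1R\log\sup\{\|Dh_c\|:\ c\mbox{ a leafwise geodesic of length }R\}.$$
The limit exists by subadditivity, and $\Lambda\geq0$ because paths can be reversed. We call $\cF$ {\em transversely conformal} if all the $Dh_c$ are conformal for some metric on the normal bundle. Besides Riemannian and codimension one foliations, this includes transversely holomorphic foliations of complex codimension one.

\begin{corollary}\label{cor:conformal}
If $q\Lambda<1/2$, or if $\cF$ is transversely conformal, then the horocycle flow is minimal if and only if the $B$-action is minimal.
\end{corollary}

\begin{proof}
Assume that the $B$-action is minimal, the other implication being obvious. We first show that $\ent(\cF)\leq q\Lambda$. Regard $\hat M$ as the smooth manifold of directions tangent to $\cF$. The $G$-orbits form a smooth foliation of it, with the same holonomy as $\cF$.

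Fix $\Lambda'>\Lambda$. By compactness there is a $t_0$ such that the holonomy along any geodesic of length $t_0$ is $e^{\Lambda't_0}$-Lipschitz on a normal disk of uniform radius. Iterating, we find for each $\varepsilon$ a $\delta>0$ with the following property. If $x'$ lies in the normal disk of radius $\delta e^{-\Lambda'R}$ at $x$, then $b\mapsto xb$, $b\in B_R$, lifts along normal disks to the orbit of $x'$, at distance at most $\varepsilon/2$. As $B_R$ is simply connected, the lift has the form $x'\varphi(b)$, so $x'$ shadows $x$. A small leafwise displacement of $x'$, of size independent of $R$, is absorbed by modifying the lift on $B_1$. Using a finite atlas, we can therefore cover $\hat M$ by $O(e^{q\Lambda'R})$ sets in each of which any two points $(R,\varepsilon)$-shadow one another. This proves the inequality, and Theorem \ref{thm:entropy} settles the case $q\Lambda<1/2$.

There remains the conformal case with $\Lambda>0$. Here $\log\|Dh_c\|$ is a continuous additive cocycle over the geodesic flow. Averaging over long orbit segments and reversing their direction, we obtain an ergodic invariant measure with negative exponent. A typical point $x$ for this measure is recurrent, and the derivative of the holonomy along its forward orbit decays exponentially.

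By conformality, the norm of this derivative is the product of the norms for the successive segments of length one. On disks of small uniform radius, the Lipschitz constants for these segments exceed the norms by a factor as close to one as we wish. Hence the holonomy along the whole forward orbit is defined on a fixed normal disk at $x$, and contracts it exponentially. At a sufficiently late and close return of $x$, it induces a contraction of this disk into itself. The fixed point gives a leafwise loop with contracting holonomy. This loop is essential, and since leaves have no cusps it is freely homotopic to a closed geodesic. Lemma \ref{lem:matsumoto} applies.
\end{proof}

The homeomorphisms in Lemma \ref{lem:push} stretch very thin tubes, and our construction gives no control on transverse derivatives. It also uses a three-dimensional fiber, in which arcs can go around the annulus $\Omega$. We therefore leave the following open.

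\medskip
{\em {\bf Question:} Is there a transversely smooth foliation of a closed manifold by hyperbolic surfaces whose $B$-action is minimal and whose horocycle flow is not? Is there a $C^0$ example of codimension two?}

\end{document}
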